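\documentclass[10pt,oneside,reqno]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Var}{\operatorname{Var}}

\makeatletter
\renewcommand\section{\@startsection{section}{1}{\z@}%
{-3.5ex \@plus -1ex \@minus -.2ex}{1.3ex \@plus.2ex}%
{\centering\small\scshape}}
\makeatother

\begin{document}

\title{Central limit theorem for spin models without a Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
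\maketitle

\noindent{\bf Abstract:}
Fang, Xie and Zhao bounded the 2-Wasserstein distance between a linear statistic of a high-temperature Ising model and the normal law in terms of two-point and three-point functions. We give a short proof of their theorem in which a calculus lemma takes the place of the Poincar\'e inequality. The only outside tools are textbook facts about Brownian motion. The argument applies to every probability measure on $\{-1,1\}^n$, and it improves the exponent in the bound from $1/14$ to $1/10$.

\section{Introduction and main result}

Consider $n$ spins $X=(X_1,\dots,X_n)^\top\in\{-1,1\}^n$ with an arbitrary joint law. The example to keep in mind is the Ising model
\begin{equation}\label{eq:ising}
P(X=x)\propto \exp\Big(\frac12 x^\top Ax+h\cdot x\Big),\quad x\in\{-1,1\}^n,
\end{equation}
with a symmetric interaction matrix $A$ and an external field $h\in\R^n$. For $y\in\R^n$, write
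\[
\langle f\rangle_y:=\frac{\E[f(X)e^{y\cdot X}]}{\E e^{y\cdot X}}
\]
for the expectation after a field $y$ has been added. In the model \eqref{eq:ising}, this replaces $h$ by $h+y$. With $\bar X_i:=X_i-\langle X_i\rangle_y$, the two-point and three-point functions are
\[
B^{(y)}_{ij}:=\langle \bar X_i\bar X_j\rangle_y,\qquad
B^{(y)}_{ilk}:=\langle \bar X_i\bar X_l\bar X_k\rangle_y .
\]

Central limit theorems (CLTs) for the magnetization have been derived from (a) positive association (\citet{newman1980}); (b) spatial mixing (\citet{kunsch1982}); and (c) mean-field structure (\citet{deb2023}). More recently, \citet{garoni2026} obtained optimal Berry--Esseen bounds for the subcritical nearest-neighbor model, and \citet{liu2026} treated subcritical long-range models. The bound of \citet{fang2025} is of a different kind, as it involves no geometry and no sign condition on the interactions. Their proof combines the martingale embedding of \citet{eldan2020} with the Poincar\'e inequality that \citet{eldan2022} established for \eqref{eq:ising} when $0\preceq A\prec I_n$. We know of no other proof.

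This note shows that the Poincar\'e inequality can be left out. The quantity that appears in the bound already forces the mean of the statistic to be almost affine in the external field, and this is enough for a CLT.

Let $\mathcal W_2(\nu,\nu')$ denote the infimum of $\|\xi-\xi'\|_2:=(\E|\xi-\xi'|^2)^{1/2}$ over all couplings of $\xi\sim\nu$ and $\xi'\sim\nu'$.

\begin{theorem}\label{thm:1}
Let $X$ be any random vector in $\{-1,1\}^n$ and let $\theta\in\R^n$ with $|\theta|=1$. Put $W_n:=\theta\cdot X$, $\mu_n:=\E W_n$, $\sigma_n^2:=\Var(W_n)$ and
\begin{equation}\label{eq:Delta}
\Delta:=\sup_{y\in\R^n}\sum_{k=1}^n\bigg[\sum_{i=1}^n\Big(\sum_{j=1}^n\theta_jB^{(y)}_{ij}\Big)\Big(\sum_{l=1}^n\theta_lB^{(y)}_{ilk}\Big)\bigg]^2 .
\end{equation}
Then
\begin{equation}\label{eq:main}
\mathcal W_2\big(\mathcal L(W_n),N(\mu_n,\sigma_n^2)\big)\leq 10\,\Delta^{1/10}.
\end{equation}
\end{theorem}

For the Ising model, \eqref{eq:Delta} is a supremum over all external fields. We thus recover \citet[Theorem~1.1]{fang2025}, with their smallness condition made explicit.

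\begin{corollary}\label{cor:1}
If $X$ follows \eqref{eq:ising} with $0\preceq A\prec I_n$, then
\[
\mathcal W_2\big(\mathcal L(W_n),N(\mu_n,\sigma_n^2)\big)\leq 14\Big\{\frac{\Delta}{1-\|A\|_{\rm op}}\Big\}^{1/14}
\]
whenever the right-hand side is at most $14$.
\end{corollary}

Indeed, the condition gives $\Delta\leq \Delta/(1-\|A\|_{\rm op})\leq1$, so \eqref{eq:main} is the stronger bound. Their extension to general measures with a Poincar\'e inequality (their Remark~1.1) follows in the same way.

\subsection{Further remarks}

\begin{remark}[Comparison with the earlier proof]
\citet{fang2025} show that the variance rate of their martingale is concentrated at each fixed time. For this they need the spectral gap theorem of \citet{eldan2022} and the Gaussian Poincar\'e inequality, and they transfer both to a noisy observation of $X$. They also quote a representation for the F\"ollmer process and extend it to discrete laws by a limiting argument. None of these steps occurs below. We use the same observation process, up to a change of time and scale, but we read off the total quadratic variation from a single identity, \eqref{eq:key}.
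\end{remark}

\begin{remark}[On the exponent]
The proof uses the hypercube only through the fact that $|X|$ is constant, so \eqref{eq:main} holds for every law on a centered sphere. Replacing $X$ by $\lambda X$ multiplies the left-hand side by $\lambda$ and $\Delta$ by $\lambda^{10}$. Hence no other exponent is possible in that class. We do not claim that $1/10$ is optimal on the hypercube as $\Delta\to0$. For independent symmetric spins and $\theta_i=n^{-1/2}$, the bound is of order $n^{-1/10}$, while the true distance is of order $n^{-1/2}$.
\end{remark}

\section{Proof of Theorem \ref{thm:1}}

We observe $X$ through Gaussian noise. This is the stochastic localization of \citet{eldan2013}, in the form described by \citet{elalaoui2022}. Its use for CLTs is due to \citet{eldan2020} and, for spin models, to \citet{fang2025}. Proving a martingale CLT by embedding in Brownian motion is classical; see \citet{hall1980}. Lemma~\ref{lem:holder} is a quantitative form of the fact that differentiable solutions of $|\nabla u|=1$ on $\R^n$ are affine (see \citet{caffarelli2010} and \citet{ignat2024}). Its proof is the usual perturbation of a characteristic curve from Hamilton--Jacobi theory (\citet{fathi2003}, \citet{cannarsa2004}). What is new here is the link between that fact and $\Delta$, and the comparison of two martingales in Step~3.

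\textbf{Proof outline.} Step 1 shows that the gradient of $y\mapsto\langle W_n\rangle_y$ varies slowly. Step 2 writes the conditional expectations of $W_n$ and of $e^{sW_n}$ as a martingale and a stochastic exponential. By Step 1, the two are driven by almost the same noise. Step 3 subtracts one formula from the other and finds that the quadratic variation is almost deterministic. Step 4 couples $W_n$ with a normal variable.

Throughout, we write $W:=W_n$ and fix $\delta>\sqrt\Delta$. It suffices to bound the distance by $10\,\delta^{1/5}$.

\medskip

\textbf{Step 1: Dependence on the external field.}
Let $u(y):=\langle W\rangle_y$. Correlation functions are derivatives of $\log\E e^{y\cdot X}$, so $\partial_iu=\sum_j\theta_jB^{(y)}_{ij}$ and $\partial_k\partial_iu=\sum_l\theta_lB^{(y)}_{ilk}$. Thus \eqref{eq:Delta} says that $\Delta=\sup_y|\nabla^2u(y)\nabla u(y)|^2$, and the following lemma applies to $u$.

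\begin{lemma}\label{lem:holder}
Let $u:\R^n\to\R$ be smooth with bounded gradient, and suppose that $|\nabla^2u\,\nabla u|\leq\delta$ everywhere. Then
\[
|\nabla u(x+a)-\nabla u(x)|\leq7\sqrt{\delta|a|},\qquad x,a\in\R^n.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:holder}]
Let $\rho(x,z):=u(x+z)-u(x)-\nabla u(x)\cdot z$. We first show that
\begin{equation}\label{eq:taylor}
|\rho(x,z)|\leq\sqrt{2\delta}\,|z|^{3/2}.
\end{equation}
Let $\gamma$ solve $\gamma'=\nabla u(\gamma)$ with $\gamma(0)=x$. The hypothesis says that $\frac12|\nabla u|^2$ is $\delta$-Lipschitz. It also gives $|\gamma''|\leq\delta$, so $|\gamma'(t)-\nabla u(x)|\leq\delta t$. For $L>0$, the path $\eta(t):=\gamma(t)+(1-t/L)z$ runs from $x+z$ to $\gamma(L)$ as $t$ runs through $[0,L]$, and
\begin{align*}
\frac{d}{dt}u(\eta)&\leq\frac12|\nabla u(\eta)|^2+\frac12\Big|\gamma'-\frac zL\Big|^2\\
&\leq|\gamma'|^2+\delta\Big(1-\frac tL\Big)|z|-\frac{\gamma'\cdot z}{L}+\frac{|z|^2}{2L^2}\\
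&\leq\frac{d}{dt}u(\gamma)+\delta|z|-\frac{\nabla u(x)\cdot z}{L}+\frac{|z|^2}{2L^2}.
\end{align*}
Integrating over $[0,L]$ gives $-\rho(x,z)\leq\delta L|z|+|z|^2/(2L)$. For $z\neq0$, take $L=\sqrt{|z|/(2\delta)}$ to get one half of \eqref{eq:taylor}. The other half follows because $-u$ satisfies the same hypothesis. Finally,
\[
\big(\nabla u(x+a)-\nabla u(x)\big)\cdot z=\rho(x,a+z)-\rho(x,a)-\rho(x+a,z).
\]
Apply \eqref{eq:taylor}, maximize over $|z|=|a|$, and note that $\sqrt2\,(2^{3/2}+2)<7$.
\end{proof}

Now set $s:=(25\delta)^{-1/5}$ and
\[
\varphi(y):=\frac1s\log\langle e^{sW}\rangle_y=\frac1s\int_0^su(y+r\theta)\,dr .
\]
By Lemma~\ref{lem:holder}, at every point of $\R^n$,
\begin{equation}\label{eq:close}
|\nabla\varphi-\nabla u|\leq\frac1s\int_0^s7\sqrt{\delta r}\,dr\leq5\sqrt{\delta s}=s^{-2}.
\end{equation}

\medskip

\textbf{Step 2: Two martingales.}
Let $Y_t:=tX+Z_t$, where $Z$ is a standard Brownian motion in $\R^n$ independent of $X$. Let $(\F_t)$ be the augmented filtration of $Y$. Given $X=x$, the path $(Y_r)_{r\leq t}$ has Cameron--Martin density $\exp(x\cdot Y_t-t|x|^2/2)$. Since $|x|$ is constant, Bayes' rule gives
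\begin{equation}\label{eq:bayes}
\E[f(X)\mid\F_t]=\langle f\rangle_{Y_t}.
\end{equation}
The process $V_t:=Y_t-\int_0^t\E[X\mid\F_r]\,dr$ is a continuous $(\F_t)$-martingale with covariation $tI_n$. By L\'evy's characterization, it is a Brownian motion.

By \eqref{eq:bayes}, $u(Y_t)$ and $e^{s\varphi(Y_t)}$ are martingales, so their drifts in It\^o's formula vanish:
\[
du(Y_t)=\nabla u(Y_t)\cdot dV_t,\qquad
de^{s\varphi(Y_t)}=se^{s\varphi(Y_t)}\,\nabla\varphi(Y_t)\cdot dV_t .
\]
Put $T:=s^2$ and
\[
M:=\int_0^T\nabla\varphi(Y_t)\cdot dV_t,\qquad
Q:=\int_0^T|\nabla\varphi(Y_t)|^2dt,\qquad
J:=\int_0^T(\nabla\varphi-\nabla u)(Y_t)\cdot dV_t .
\]
The integrands are bounded. Solving the two equations above, we obtain
\begin{equation}\label{eq:two}
u(Y_T)=\mu_n+M-J,\qquad \varphi(Y_T)=\varphi(0)+M-\frac s2Q .
\end{equation}
Moreover, $\E J=0$, and \eqref{eq:close} gives $\|J\|_2\leq s^{-2}\sqrt T=1/s$.

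\medskip

\textbf{Step 3: The quadratic variation is almost deterministic.}
Let $R:=\varphi(Y_T)-u(Y_T)$. Subtracting the two identities in \eqref{eq:two} gives
\begin{equation}\label{eq:key}
\frac s2Q=\varphi(0)-\mu_n+J-R .
\end{equation}
To bound $R$, note that $G:=sW-\theta\cdot Y_T/s=-\theta\cdot Z_T/s$ is standard normal and differs from $sW$ by an $\F_T$-measurable variable. Hence, by \eqref{eq:bayes},
\[
sR=\log\E[e^G\mid\F_T]-\E[G\mid\F_T],\qquad s\big(W-u(Y_T)\big)=G-\E[G\mid\F_T].
\]
By Jensen's inequality, the first identity gives $R\geq0$ and $s\,\E R\leq\log\E e^G=1/2$. Therefore \eqref{eq:key} yields
\begin{equation}\label{eq:Q}
\E|Q-\E Q|\leq\frac2s\big(\E|J|+2\,\E R\big)\leq\frac4{s^2}.
\end{equation}
The second identity gives $\|W-u(Y_T)\|_2\leq1/s$. (This last estimate is essentially Lemma~2.1 of \citet{fang2025}.) By \eqref{eq:two}, $W-\mu_n-M=(W-u(Y_T))-J$. The two terms are orthogonal because $J$ is $\F_T$-measurable, so
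\begin{equation}\label{eq:WM}
\|W-\mu_n-M\|_2\leq\frac{\sqrt2}{s}.
\end{equation}

\medskip

\textbf{Step 4: Coupling.}
We use the Dambis--Dubins--Schwarz theorem (\citet[Theorem~3.4.6]{karatzas1991}): a continuous martingale $(M_t)$ with $M_0=0$ and $[M]_\infty=\infty$ can be written as $M_t=\beta_{[M]_t}$, where $\beta$ is a Brownian motion in a filtration for which each $[M]_t$ is a stopping time. Apply it to the stochastic integral defining $M$, continued after time $T$ with the constant integrand $\theta$. This gives $M=\beta_Q$.

Let $\tau:=\E Q=\E M^2$. Then $\beta_\tau\sim N(0,\tau)$, and by the It\^o isometry and \eqref{eq:Q},
\[
\|M-\beta_\tau\|_2^2=\E\int_0^\infty\big(1_{\{r\leq Q\}}-1_{\{r\leq\tau\}}\big)^2dr=\E|Q-\tau|\leq\frac4{s^2}.
\]
Also, \eqref{eq:WM} implies $\mathcal W_2(N(0,\tau),N(0,\sigma_n^2))\leq|\sqrt\tau-\sigma_n|\leq\sqrt2/s$. Adding the errors from $W-\mu_n$ to $M$, from $M$ to $\beta_\tau$, and from $N(0,\tau)$ to $N(0,\sigma_n^2)$, we conclude that
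\[
\mathcal W_2\big(\mathcal L(W),N(\mu_n,\sigma_n^2)\big)\leq\frac{\sqrt2+2+\sqrt2}{s}\leq5\,(25\delta)^{1/5}\leq10\,\delta^{1/5}.
\]
Letting $\delta\downarrow\sqrt\Delta$ proves \eqref{eq:main}. \qed

\begin{thebibliography}{99}

\bibitem[Caffarelli and Crandall(2010)]{caffarelli2010}
Caffarelli, L.~A. and Crandall, M.~G. (2010).
Distance functions and almost global solutions of eikonal equations.
{\em Comm. Partial Differential Equations}, 35:391--414.

\bibitem[Cannarsa and Sinestrari(2004)]{cannarsa2004}
Cannarsa, P. and Sinestrari, C. (2004).
{\em Semiconcave Functions, Hamilton--Jacobi Equations, and Optimal Control}.
Birkh\"auser.

\bibitem[Deb and Mukherjee(2023)]{deb2023}
Deb, N. and Mukherjee, S. (2023).
Fluctuations in mean-field Ising models.
{\em Ann. Appl. Probab.}, 33:1961--2003.

\bibitem[El~Alaoui and Montanari(2022)]{elalaoui2022}
El~Alaoui, A. and Montanari, A. (2022).
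An information-theoretic view of stochastic localization.
{\em IEEE Trans. Inform. Theory}, 68:7423--7426.

\bibitem[Eldan(2013)]{eldan2013}
Eldan, R. (2013).
Thin shell implies spectral gap up to polylog via a stochastic localization scheme.
{\em Geom. Funct. Anal.}, 23:532--569.

\bibitem[Eldan et~al.(2022)]{eldan2022}
Eldan, R., Koehler, F., and Zeitouni, O. (2022).
A spectral condition for spectral gap: fast mixing in high-temperature Ising models.
{\em Probab. Theory Related Fields}, 182:1035--1051.

\bibitem[Eldan et~al.(2020)]{eldan2020}
Eldan, R., Mikulincer, D., and Zhai, A. (2020).
The CLT in high dimensions: quantitative bounds via martingale embedding.
{\em Ann. Probab.}, 48:2494--2524.

\bibitem[Fang et~al.(2025)]{fang2025}
Fang, X., Xie, Y., and Zhao, Y.-K. (2025).
Central limit theorem for high temperature spin models via martingale embedding.
arXiv:2511.06196.

\bibitem[Fathi(2003)]{fathi2003}
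Fathi, A. (2003).
Regularity of $C^1$ solutions of the Hamilton--Jacobi equation.
{\em Ann. Fac. Sci. Toulouse Math. (6)}, 12:479--516.

\bibitem[Garoni and Perez(2026)]{garoni2026}
Garoni, T.~M. and Perez, A. (2026).
Berry--Esseen bounds for high-temperature Ising models.
arXiv:2610.25746.

\bibitem[Hall and Heyde(1980)]{hall1980}
Hall, P. and Heyde, C.~C. (1980).
{\em Martingale Limit Theory and Its Application}.
Academic Press.

\bibitem[Ignat(2024)]{ignat2024}
Ignat, R. (2024).
A short proof of the $\mathcal C^{1,1}$ regularity for the eikonal equation.
arXiv:2409.05204.

\bibitem[Karatzas and Shreve(1991)]{karatzas1991}
Karatzas, I. and Shreve, S.~E. (1991).
{\em Brownian Motion and Stochastic Calculus}.
Springer, second edition.

\bibitem[K\"unsch(1982)]{kunsch1982}
K\"unsch, H. (1982).
Decay of correlations under Dobrushin's uniqueness condition and its applications.
{\em Comm. Math. Phys.}, 84:207--222.

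\bibitem[Liu et~al.(2026)]{liu2026}
Liu, S.-H., Shao, Q.-M., Xie, Y., and Xu, J.-Y. (2026).
Normal approximation for total magnetization in subcritical long-range Ising models.
arXiv:2610.22835.

\bibitem[Newman(1980)]{newman1980}
Newman, C.~M. (1980).
Normal fluctuations and the FKG inequalities.
{\em Comm. Math. Phys.}, 74:119--128.

\end{thebibliography}

\end{document}
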